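\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\sym}{{\mathrm{h}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of the determinant-capacity formula]
{A short proof of the formula for the Fuglede-Kadison determinant of
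matrix-valued semicircular elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mai and Speicher expressed the Fuglede-Kadison determinant of a matrix-valued
semicircular element through the capacity of its covariance map. We derive
their formula, in full generality and without case distinctions, from one
factorization on the full Fock space and one minimization over positive
matrices. Separately, we give an elementary proof of their lower bound on the
capacity for integer coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,\dots,a_n\in M_m(\C)$ and let $s_1,\dots,s_n$ be free standard
semicircular variables. The operator
$S=a_1\otimes s_1+\dots+a_n\otimes s_n$, which need not be selfadjoint, is
called a matrix-valued semicircular element. It is an analytic model for the
noncommutative Edmonds' problem: the linear matrix with coefficients $a_j$ is
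invertible over the free field exactly when $S$ has trivial kernel
\cite{MSY}. To use this numerically one must bound the mass of the
distribution of $|S|$ near zero, and a lower bound on the Fuglede-Kadison
determinant $\Delta(S)$ does this. With this motivation, Mai and Speicher
\cite{MS} showed that $\Delta(S)$ is a power of Gurvits' capacity, multiplied
by $e^{-1/2}$. The purpose of this note is to give a short proof of their
theorem.

The idea is visible for a single semicircular variable. Write $s=\ell+\ell^*$
with the one-sided shift $\ell$. Since $\ell^*\ell=1$, we have
\[
1-r^2+irs=(1+ir\ell^*)(1+ir\ell).
\]
For $0\le r<1$ both factors are inverted by geometric series, from which one
reads off that the logarithmic derivative of $\Delta(1-r^2+irs)$ is $-r$. So
this determinant is $e^{-r^2/2}$, which explains the constant $e^{-1/2}$. The
same computation works with matrix coefficients. What remains is to bring a
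regularization of $S$ into this form, and the first-order condition of a
regularized capacity problem does exactly that.

Here are the precise statements.

\begin{definition}
The \emph{covariance map} of $S$ and its \emph{dual} are the maps on
$M_m(\C)$ given by
\[
\eta(b)=\sum_{j=1}^n a_jba_j^*,\qquad \eta^*(b)=\sum_{j=1}^n a_j^*ba_j.
\]
The \emph{capacity} \cite{Gur} of $\eta$ is
\[
\capa(\eta)=\inf\{\det\eta(b)\mid b>0,\ \det b=1\}
=\inf_{b>0}\frac{\det\eta(b)}{\det b}.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{MS}}]\label{thm:main}
For arbitrary $a_1,\dots,a_n\in M_m(\C)$ we have
\[
\Delta(S)=\capa(\eta)^{\frac1{2m}}\,e^{-\frac12}.
\]
\end{theorem}

The proof in \cite{MS} has four parts. Indecomposable maps are treated by
Gurvits' scaling theorem and a theorem on the distribution of doubly
stochastic semicircular elements. The general lower bound comes from a
perturbation argument, the upper bound from the approximate scaling of
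\cite{GGOW} and moment estimates, and the case of capacity zero from the free
field results of \cite{MSY}. Kargin \cite{Kar} gave a second proof, by way of
a more general variational formula for elements with non-zero mean which had
been proposed by Speicher. That proof uses the matrix Dyson equation, geodesic
convexity, the Perron-Frobenius theorem for positive maps, the operator Jensen
inequality, and a scaling theorem for strictly positive maps. Variational
formulas for non-zero mean were also obtained by Yin, in a manuscript which we
know only through the accounts in \cite{Kar,CKMYZ}.

Our proof uses none of these tools. Beyond calculus and the spectral theorem,
it needs only the Fock space model of the $s_j$ and the multiplicativity of
$\Delta$ on invertible operators. It makes no difference whether the capacity
is positive or whether its infimum is attained.

Several ingredients have precedents. Factorizations of the above kind underlie
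Haagerup's treatment of the $R$-transform \cite{Haa} and Lehner's norm formula
\cite{Leh}. Our first-order condition \eqref{eq:critical} is the Dyson
equation on the imaginary axis, whose variational nature is known; see
\cite{AEK,Kar}. The closest earlier result is the identity which expresses the
regularized determinant through the matrix-valued Cauchy transform
\cite[Theorem 3.1]{Kar}, found also in Yin's manuscript and in \cite{CKMYZ}.
Our Lemma \ref{lem:fock} is a normalized form of that identity. The
simplification is that we prove it directly, in a form that applies to
\emph{any} positive solution of \eqref{eq:critical}. We can therefore start
from a minimizer and never have to identify it with a Cauchy transform, so
that no uniqueness theorem and no convexity is needed.

Mai and Speicher complement their formula by an estimate for integer
coefficients. Call $\eta$ \emph{rank non-decreasing} if
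$\rank\eta(b)\ge\rank b$ for all $b\ge0$.

\begin{theorem}[{\cite[Theorem 1.3]{MS}}]\label{thm:integer}
If $a_1,\dots,a_n\in M_m(\Z)$ and $\eta$ is rank non-decreasing, then
$\capa(\eta)\ge1$, and hence $\Delta(S)\ge e^{-1/2}$.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section
\ref{sec:integer} is an independent supplement which proves the capacity bound
of Theorem \ref{thm:integer}. That argument is not shorter than the one in
\cite{MS}, but it replaces Linnell's theorem and the determinant conjecture
for free groups by textbook facts, mostly about entropy.

\section{Preliminaries}

We write $\tr_d$ for the normalized trace on $M_d(\C)$ and put
$\log0=-\infty$. Scalars are identified with multiples of the identity, and a
matrix $b$ with $b\otimes1$.

\subsection{Fuglede-Kadison determinant}

Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
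On $M_d(\M)$ we use the trace $\tr_d\otimes\tau$.

\begin{definition}
For $T\in\M$ let $\mu_{|T|}$ be the spectral distribution of
$|T|=(T^*T)^{1/2}$ under $\tau$. The \emph{Fuglede-Kadison determinant}
$\Delta(T)\in[0,\infty)$ is given by
$\log\Delta(T)=\int\log x\,d\mu_{|T|}(x)$.
\end{definition}

In particular, $\log\Delta(b)=\tr_d\log b=\frac1d\log\det b$ for positive
definite $b\in M_d(\C)$. From now on, ``invertible'' means having a bounded
inverse.

\begin{proposition}\label{prop:FK}
The determinant has the following standard properties.
\begin{enumerate}
\item If $A,B\in\M$ are invertible, then $\Delta(AB)=\Delta(A)\Delta(B)$.
\item For a norm differentiable path $r\mapsto P_r$ of invertible elements,
\[
\frac{d}{dr}\log\Delta(P_r)=\Re\tau(P_r'P_r^{-1}).
\]
\item For $T\in\M$ and its hermitization
$T^\sym=\left[\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right]$ we have
\[
\Delta(T)=\inf_{t>0}\Delta(t+iT^\sym).
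\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is \cite[Theorem 1]{FK}. For small $K\in\M$ we have
\[
\log\Delta(1+K)=\tfrac12\tau\bigl(\log(1+K+K^*+K^*K)\bigr)
=\Re\tau(K)+O(\|K\|^2).
\]
Taking $1+K=P_{r+\varepsilon}P_r^{-1}$ and using (i) gives (ii). Finally,
$|t+iT^\sym|^2$ is block diagonal with entries $t^2+TT^*$ and $t^2+T^*T$,
which have the same moments. Hence
$\log\Delta(t+iT^\sym)=\frac12\int\log(t^2+x^2)\,d\mu_{|T|}(x)$, and (iii)
follows by monotone convergence, also when $\Delta(T)=0$.
\end{proof}

\subsection{Full Fock space}

Let $\mathcal F=\C\Omega\oplus\bigoplus_{k\ge1}(\C^n)^{\otimes k}$, graded by
the tensor degree $k$, where the unit vector $\Omega$ has degree $0$. The
creation operators $\ell_j\colon\zeta\mapsto e_j\otimes\zeta$ raise the degree
by one and satisfy
\[
\ell_j^*\ell_k=\delta_{jk},\qquad \ell_j^*\Omega=0.
\]
The state $\tau=\langle\,\cdot\;\Omega,\Omega\rangle$ is a faithful normal
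trace on the von Neumann algebra $\M$ generated by the operators
$\ell_j+\ell_j^*$, and these are free standard semicircular variables with
respect to $\tau$ \cite[Section 2.6]{VDN}. Since $\Delta(S)$ depends only on
the moments of $S^*S$, we may take $s_j=\ell_j+\ell_j^*$.

\section{Proof of the determinant formula}\label{sec:main}

We first compute one family of determinants explicitly. Then we bring
$t+iS^\sym$ into this family, and finally we take the infimum over $t$.

\subsection{An explicit determinant}

\begin{lemma}\label{lem:fock}
Let $H=\sum_j h_j\otimes s_j$ with selfadjoint $h_j\in M_d(\C)$, and suppose
that $q=\sum_j h_j^2$ satisfies $\|q\|<1$. Then
\[
\log\Delta(1-q+iH)=-\tfrac12\tr_d(q).
\]
\end{lemma}

\begin{proof}
Put $L=\sum_j h_j\otimes\ell_j$. Then $H=L+L^*$ and $L^*L=q$, so $\|L\|<1$.
For $0\le r\le1$ the operator
\[
P_r:=1-r^2q+irH=(1+irL^*)(1+irL)
\]
is therefore invertible on $\C^d\otimes\mathcal F$. It belongs to the von
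Neumann algebra $M_d(\M)$, hence so does its inverse. Let $v=\xi\otimes\Omega$
with $\xi\in\C^d$. As $L^*v=0$, we have
\[
P_r^{-1}v=(1+irL)^{-1}v=v-irLv+(\text{terms of degree}\ge2).
\]
Apply $P_r'=-2rq+iL+iL^*$ and keep the component of degree $0$:
\[
\langle P_r'P_r^{-1}v,v\rangle=\langle-2rqv+rL^*Lv,v\rangle
=-r\langle q\xi,\xi\rangle.
\]
Averaging over an orthonormal basis of $\C^d$ and using Proposition
\ref{prop:FK}\,(ii), we get $\frac{d}{dr}\log\Delta(P_r)=-r\tr_d(q)$. Since
$P_0=1$, integration over $[0,1]$ gives the claim.
\end{proof}

\subsection{The regularized formula}

For $t>0$ and positive definite $b\in M_m(\C)$ put
\[
F_t(b)=\frac1m\log\frac{\det(t+\eta(b))}{\det b}+t\tr_m(b).
\]

\begin{proposition}\label{prop:regularized}
For every $t>0$ we have
\[
1+2\log\Delta(t+iS^\sym)=\min_{b>0}F_t(b).
\]
\end{proposition}

\begin{proof}
If $\lambda_1,\dots,\lambda_m$ are the eigenvalues of $b$, then
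$F_t(b)\ge\log t+\frac1m\sum_k(t\lambda_k-\log\lambda_k)$. The function
$t\lambda-\log\lambda$ is bounded below and tends to $+\infty$ at both ends of
$(0,\infty)$. So $F_t$ has compact sublevel sets and attains its minimum at
some $b>0$.

Put $c=(t+\eta(b))^{-1}$. The derivative of $F_t$ at $b$ in a selfadjoint
direction $x$ is $\tr_m\bigl((\eta^*(c)-b^{-1}+t)x\bigr)$, and it vanishes for
all such $x$. Thus
\begin{equation}\label{eq:critical}
\eta(b)=c^{-1}-t,\qquad \eta^*(c)=b^{-1}-t.
\end{equation}
Let $g=\left[\begin{smallmatrix}c&0\\0&b\end{smallmatrix}\right]$ and
$H=g^{1/2}S^\sym g^{1/2}$. Then $H=\sum_jh_j\otimes s_j$ with the selfadjoint
coefficients
\[
h_j=\begin{bmatrix}0&c^{1/2}a_jb^{1/2}\\ b^{1/2}a_j^*c^{1/2}&0\end{bmatrix},
\]
and \eqref{eq:critical} gives
\[
q=\sum_jh_j^2=
\begin{bmatrix}c^{1/2}\eta(b)c^{1/2}&0\\0&b^{1/2}\eta^*(c)b^{1/2}\end{bmatrix}
=1-tg.
\]
Since $q\ge0$ and $g>0$, we have $\|q\|<1$. The two blocks of $q$ have the
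same trace, because $\tr_m(c\,\eta(b))=\tr_m(\eta^*(c)\,b)$. Hence
$\tr_{2m}(q)=1-t\tr_m(b)$. Moreover,
\[
g^{1/2}(t+iS^\sym)g^{1/2}=tg+iH=1-q+iH.
\]
We apply $2\log\Delta$, using Proposition \ref{prop:FK}\,(i) on the left and
Lemma \ref{lem:fock} on the right:
\[
\tfrac1m\log(\det c\,\det b)+2\log\Delta(t+iS^\sym)=t\tr_m(b)-1.
\]
By the definition of $c$, this says that $1+2\log\Delta(t+iS^\sym)=F_t(b)$.
\end{proof}

\subsection{Removing the regularization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For fixed $b>0$, the value $F_t(b)$ decreases to
$\frac1m\log(\det\eta(b)/\det b)\in[-\infty,\infty)$ as $t\searrow0$. Two
infima can always be interchanged, so Propositions \ref{prop:FK}\,(iii) and
\ref{prop:regularized} give
\[
1+2\log\Delta(S)=\inf_{t>0}\,\inf_{b>0}F_t(b)=\inf_{b>0}\,\inf_{t>0}F_t(b)
=\frac1m\log\capa(\eta)
\]
in $[-\infty,\infty)$. This is the asserted formula, including the case
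$\capa(\eta)=0$.
\end{proof}

\section{Proof of the capacity bound for integer coefficients}
\label{sec:integer}

The inequality $\det\eta(b)\ge\det b$ compares the entropies of two Gaussian
vectors. We prove its analogue on finite groups and then pass to the limit.
The doubling argument below is adapted from \cite{GN,GGMT,LN}, and the passage
from discrete to differential entropy is classical; compare \cite{MW}. We
write $\Ent$ for Shannon entropy.

\begin{lemma}\label{lem:entropy}
Let $a_1,\dots,a_n$ be endomorphisms of a finite abelian group $G$ such that
$|\sum_ja_jV|\ge|V|$ for every subgroup $V$. If $X_1,\dots,X_n$ are
independent copies of a $G$-valued random variable $X$, then
$\Ent(\sum_ja_jX_j)\ge\Ent(X)$.
\end{lemma}

\begin{proof}
For a $G$-valued $X$ and an auxiliary random variable $U$, take independent
copies $(X_j,U_j)$ of $(X,U)$, put $Y=\sum_ja_jX_j$, and define
\[
\delta(X\mid U)=\Ent(Y\mid U_1,\dots,U_n)-\Ent(X\mid U).
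\]
Let $\mu$ be the conditional distribution of $X$ given $U$, a random point of
the simplex of probability measures on $G$. Both entropies above are weakly
continuous functions of the law of $\mu$. Every law on the simplex occurs, and
these laws form a compact set. So we may choose $(X,U)$ which minimizes
$\delta$ and, among the minimizers, maximizes $\Ent(X\mid U)$. It suffices to
show that $\delta(X\mid U)\ge0$ for this pair.

Let primes denote an independent copy of all variables, and put
$\mathbf U=(U_j,U_j')_{j}$. By the chain rule,
\begin{align*}
2\Ent(X\mid U)&=\Ent(X+X'\mid U,U')+\Ent(X\mid X+X',U,U'),\\
2\Ent(Y\mid U_1,\dots,U_n)&=\Ent(Y+Y'\mid\mathbf U)+\Ent(Y\mid Y+Y',\mathbf U).
\end{align*}
The sums $X_j+X_j'$ determine $Y+Y'$, so conditioning on all of them can only
decrease the last term. Subtracting, we obtain
\[
2\delta(X\mid U)\ge\delta(X+X'\mid U,U')+\delta(X\mid X+X',U,U').
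\]
Both terms on the right must therefore be minimal too. Our choice of $(X,U)$
now gives $\Ent(X+X'\mid U,U')\le\Ent(X\mid U)$, that is,
$\E\,\Ent(\mu*\mu')\le\E\,\Ent(\mu)$.

Let $V(\mu)$ be the subgroup generated by the differences of points in the
support of $\mu$. The measure $\mu*\mu'$ is an average of translates of $\mu$.
By strict concavity, $\Ent(\mu*\mu')\ge\Ent(\mu)$, with equality only if $\mu$
is invariant under $V(\mu')$. So this invariance holds almost surely. It
implies $V(\mu')\subseteq V(\mu)$, and by symmetry the two subgroups are
equal. Being independent, they almost surely equal a fixed subgroup $V$. Then
$\mu$ is uniform on a coset of $V$, and
$\delta(X\mid U)=\log|\sum_ja_jV|-\log|V|\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integer}]
If $b\ge0$ has range $V$, then $\eta(b)$ has range $\sum_ja_jV$. Thus
$\dim\sum_ja_jV\ge\dim V$ for all subspaces $V\subseteq\C^m$. The matrices
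$a_j\oplus a_j$ have the same property on $\C^m\oplus\C^m$: apply the
inequality to the intersection of a subspace with the first summand and to its
projection onto the second, and add.

This property is a first-order statement about the field. By the Lefschetz
principle \cite[Corollary 2.2.10]{Mar}, such a statement, if true over $\C$,
is true over $\overline{\FF}_p$ for all large primes $p$. By extension of
scalars, the inequality then holds for subspaces of $\FF_p^{2m}$. Now $a_j$
acts as $a_j\oplus a_j$ on the lattice $\Lambda=\Z^m+i\Z^m$, so Lemma
\ref{lem:entropy} applies to $G=\Lambda/p\Lambda$. For independent copies
$X_j$ of a $\Lambda$-valued $X$ and $Y=\sum_ja_jX_j$ we get
\[
\Ent(Y)\ge\Ent(Y\bmod p)\ge\Ent(X\bmod p).
\]
Letting $p\to\infty$ gives $\Ent(Y)\ge\Ent(X)$, by Fatou's lemma.

Recall that the differential entropy of a square integrable random vector $R$
in $\C^m$ satisfies $\ent(R)\le\log\det(\pi e\,\E[RR^*])$, with equality for
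centered circular Gaussians; this is the non-negativity of relative entropy.
Given $b>0$, let $Z$ be such a Gaussian with $\E[ZZ^*]=b$, and let $X$ be the
point of $\Lambda$ nearest to $NZ$. Conditionally on $X$, the vector $NZ$ lies
in a cube of volume one, so
\[
\Ent(X)\ge\ent(NZ)=\log\det(\pi eN^2b).
\]
Let $W$ be independent of $Y$ and uniform on the unit cube of $\Lambda$. Then
$Y+W$ differs by a uniformly bounded vector from $N\sum_ja_jZ_j$, where the
$Z_j$ are independent copies of $Z$. Hence
\[
\Ent(Y)=\ent(Y+W)\le\log\det\bigl(\pi e\,(N^2\eta(b)+O(N))\bigr).
\]
Together these inequalities give $\det(\eta(b)+O(1/N))\ge\det b$. Letting
$N\to\infty$ shows that $\capa(\eta)\ge1$. The bound on $\Delta(S)$ follows
from Theorem \ref{thm:main}.
\end{proof}

\section{Questions}

Section \ref{sec:main} uses that $S$ is centered. For this reason the relevant
solution of the Dyson equation is a positive matrix, up to a factor $i$, and
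can be found by minimization. For non-zero mean it is instead a saddle point
of the real part of the corresponding functional \cite{Kar}.

\begin{question}
Can the variational formula of \cite{Kar} for $\Delta(a_0\otimes1+S)$ also be
derived from a factorization on Fock space and the mere existence of a
minimizer?
\end{question}

\end{document}
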